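\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\BSR}{BSR}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention*}{Convention and Notation}
\numberwithin{equation}{section}

\title[Bernstein--Sato Roots of Unit Frobenius Modules]{A Short Proof of the Finiteness and Rationality of Bernstein--Sato Roots for Unit Frobenius Modules}
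\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of Takeuchi's theorem on the finiteness and rationality of Bernstein--Sato roots for a locally finitely generated unit $F^e$-module $\sM$ on a Noetherian regular $F$-finite scheme. The only theorem we quote is Kunz's, on the flatness of Frobenius.

The argument also shows that the boundedness hypothesis in Takeuchi's theorem holds automatically for every root of $\sM$. The rationality statement thus becomes unconditional.
\end{abstract}

\subjclass[2020]{14F10, 13A35}
\keywords{Bernstein--Sato roots, unit Frobenius modules, positive characteristic}

\maketitle

\tableofcontents

\section{Introduction}

For a function $f$ on a smooth complex variety, the Bernstein--Sato polynomial is the minimal polynomial of $s$ acting on $\cD[s]f^s/\cD[s]f^{s+1}$. By a theorem of Kashiwara \cite{Kas76}, its roots are negative rational numbers.

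In characteristic $p$, the sheaf of differential operators on a Noetherian regular $F$-finite scheme $X$ is
\[
\cD_X=\bigcup_{j\ge0}\cD_X^{(j)},\qquad \cD_X^{(j)}=\mathcal{E}nd_{\cO_X^{p^j}}(\cO_X).
\]
Musta\c{t}\u{a} \cite{Mus09} attached to $f\in\Gamma(X,\cO_X)$ one polynomial for each level $j$. Bitoun \cite{Bit18} treated all levels together, replacing $\C[s]$ with the ring $\sC$ of locally constant functions $\Z_p\to\F_p$. His Bernstein--Sato roots are $p$-adic integers, and he proved that on a smooth variety they form a finite set of rational numbers in $[-1,0)$. This was extended to ideals in \cite{QG21} and to classes of singular rings in \cite{JNBQG}.

For modules other than $\cO_X$, the level-by-level theory is due to Stadnik \cite{Sta12} and to Blickle and St\"abler \cite{BS16}. Takeuchi \cite{Tak26} extended Bitoun's definition. To an $\cO_X$-submodule $M$ of a $\cD_X$-module $\sM$ he attaches a set $\BSR(M,f)\subset\Z_p$, recalled in Definition~\ref{defn:BSR}, together with the finite-level sets
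\[
\BSR^{(j)}(M,f)\coloneqq\{n\in\Z_{\ge0}\mid \cD_X^{(j)}f^nM\neq\cD_X^{(j)}f^{n+1}M\}.
\]
His main theorem concerns locally finitely generated unit (lfgu) $F^e$-modules. With $q=p^e$, it involves the following condition \cite[Assumption~5.18]{Tak26}:
\begin{equation}\tag{B}\label{B}
\sup_{m\ge1}\,\#\bigl(\BSR^{(em)}(M,f)\cap[0,q^m)\bigr)<\infty.
\end{equation}
We prove that theorem in a stronger form.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $X$ be a Noetherian regular $F$-finite $\F_p$-scheme, $f\in\Gamma(X,\cO_X)$, and $M$ a coherent $\cO_X$-submodule of an lfgu $F^e$-module $\sM$.
\begin{enumerate}
\item If \eqref{B} holds, then $\BSR(M,f)$ is finite.
\item If $M$ is a root of $\sM$, then \eqref{B} holds and $\BSR(M,f)\subset\Z_{(p)}$. If $M$ is the minimal root, then $\BSR(M,f)\subset\Z_{(p)}\cap[-1,0]$.
\item If $X$ is covered by open subschemes, each of finite type over an $F$-finite field, then \eqref{B} holds.
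\end{enumerate}
\end{thm}

Takeuchi's \cite[Theorem~1.1]{Tak26} consists of (1), (3), and the two inclusions in (2) under the hypothesis \eqref{B}. Part (2) shows that this hypothesis can be dropped for roots, for instance over a power series ring.

The proof in \cite{Tak26} has three stages. It determines the finite-level pieces of the graph module and their transition maps. It converts $\sM$ into a Cartier module, using duality for Frobenius and Frobenius descent. It then studies the digit shift on an inverse limit of sets of $\nu$-invariants. Along the way it quotes Gabber's stabilization theorem, the existence of minimal roots, and Blickle's gauge estimates. Our proof needs none of these constructions and quotes none of these results.

\medskip

Here is the argument for the minimal root $M$. A geometric series shows that a Bernstein--Sato root $\alpha$ reduces modulo $q^m$ to an element $\alpha_m\in\BSR^{(em)}(M,f)\cap[0,q^m)$. For a coherent submodule $A$, let $\rho(A)$ be the smallest submodule whose Frobenius pullback contains $A$, and put $\tau(n/q^m)=\rho^m(f^nM)$. The values of $\tau$ in $[0,1)$ form the orbit of $M$ under $q$ operators, and we show that a totally ordered orbit is always finite (Proposition~\ref{prop:orbit}). Hence $\tau$ is a step function, with a finite set $S\subset[0,1]$ of break points. The relation $\tau((n+t)/q^m)=\rho^m(f^n\tau(t))$ then forces
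\[
\alpha_m=q^mu-s\qquad\text{for some }u,s\in S.
\]
A $p$-adic limit gives $\alpha=-s$ with $s\in S$ rational. This yields finiteness, rationality and the interval $[-1,0]$ at once. Part (3) is a separate count of degrees.

\medskip

Several of the ideas come from earlier work. For a single operator, Proposition~\ref{prop:orbit} is Gabber's \cite[Lemma~13.1]{Gab04}, and our proof adapts his, as presented in \cite[Proposition~2.14]{BB11}. For $\sM=\cO_X$, the finiteness of $S$ is a theorem of Blickle, Musta\c{t}\u{a} and Smith \cite{BMS09}. The proofs of such discreteness statements in \cite{KLZ09} and \cite[\S5]{BSTZ10} apply Gabber's lemma, or its Matlis dual, at one rational exponent at a time, and exclude irrational accumulation points separately. What we add is to run Gabber's argument on all $q$ operators together, and to read off the roots from the displayed formula.

The link between finite-level jumps and real jumping numbers goes back to \cite{MTW05,Mus09,Bit18}; see also \cite[\S2.4]{Tak26}. The substitutions $t\mapsto(n+t)/q^m$ are those of the $p$-fractals of Monsky and Teixeira \cite{MT04}. The operator $\rho$ is the module version of the Frobenius root of an ideal \cite{AMBL05,BMS08}. The geometric series underlies the computations of \cite{Mus09} and appears in \cite[Proposition~4.7]{Tak26}. The count of degrees is a one-step form of Anderson's argument \cite{And00}, on which \cite[\S4]{Bli13} and \cite[Proposition~2.12]{Tak26} also rest.

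We do not know whether \eqref{B} holds for every coherent $M$ on every $X$.

\medskip

Section~\ref{sec:contractions} treats operators such as $\rho$ axiomatically. Section~\ref{sec:graph} recalls the definition of Bernstein--Sato roots and reduces them modulo $q^m$. Section~\ref{sec:unit} constructs $\rho$ on a unit module and proves the theorem.

\begin{convention*}
The prime $p$ and its power $q=p^e$, $e\ge1$, are fixed, and $F_q$ is the $q$-th power Frobenius. For an ideal $\cI$, the ideal generated by the $q$-th powers of its local sections is written $\cI^{[q]}$. For $\alpha\in\Z_p$ and $m\ge0$, the integer in $[0,q^m)$ congruent to $\alpha$ modulo $q^m$ is written $\alpha_m$.
\end{convention*}

\section{Theory for Contractions}\label{sec:contractions}

In this section, $X$ is any Noetherian $\F_p$-scheme and $\sM$ is a quasi-coherent $\cO_X$-module. All submodules and ideals are coherent.

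\subsection{Finiteness of Orbits}

\begin{defn}
A \emph{contraction} of $\sM$ is an inclusion-preserving map $\rho$ from the set of submodules of $\sM$ to itself such that
\[
\rho(\cI^{[q]}A)=\cI\rho(A)
\]
for every ideal $\cI$ and every submodule $A$.
\end{defn}

Since $\cI^{[q]}\subset\cI^2$, a contraction satisfies
\begin{equation}\label{eq:contract}
\cI^2B\subset A\quad\Longrightarrow\quad\cI\rho(B)\subset\rho(A).
\end{equation}
If $B|_U\subset A|_U$ for an open set $U$, we may take $\cI=(A:B)$, which is the unit ideal on $U$, and obtain $\rho(B)|_U\subset\rho(A)|_U$. Thus contractions are \emph{local}: $\rho(A)|_U$ depends only on $A|_U$.

\begin{prop}\label{prop:orbit}
Let $\Phi$ be a finite set of contractions, and let $M$ be a submodule with $\phi(M)\subset M$ for all $\phi\in\Phi$. Let $\Omega$ be the orbit of $M$, that is, the smallest set of submodules that contains $M$ and is stable under $\Phi$. If $\Omega$ is totally ordered by inclusion, then it is finite.
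\end{prop}

\begin{proof}
Call an open set \emph{good} if the members of $\Omega$ have only finitely many restrictions to it. A finite union of good open sets is good, so there is a largest one, $U$. Suppose that $U\neq X$, and let $\eta$ be the generic point of an irreducible component of $X\setminus U$.

We first show that the members of $\Omega$ have finitely many stalks at $\eta$. Choose a finite subset $\Sigma\subset\Omega$ that contains $M$ and represents all restrictions to $U$. For $B\in\Sigma$ and $\phi\in\Phi$, choose $B_\phi\in\Sigma$ agreeing with $\phi(B)$ on $U$. Let $\cI$ be the intersection of the finitely many ideals $(\phi(B):B_\phi)$, so that $\cI|_U=\cO_U$. We claim that for each $A\in\Omega$ there is $B\in\Sigma$ with
\[
A|_U=B|_U\qquad\text{and}\qquad\cI^2B\subset A.
\]
For $A=M$, take $B=M$. If $B$ works for $A$, then $B_\phi$ works for $\phi(A)$: the first condition holds by locality, and \eqref{eq:contract} gives
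\[
\cI^2B_\phi\subset\cI\phi(B)\subset\phi(A).
\]
This proves the claim. For such $A$ and $B$, the quotient $A/\cI^2B$ lies in the largest submodule $H_B$ of $M/\cI^2B$ that vanishes on $U$. By the choice of $\eta$, the stalk $(H_B)_\eta$ has finite length. Since $\Sigma$ is finite and $\Omega$ is totally ordered, only finitely many stalks $A_\eta$ occur.

Now choose a finite subset $\Sigma'\subset\Omega$ that contains $M$ and represents all these stalks. On some open neighborhood $W$ of $\eta$, each of the finitely many modules $\phi(B)$, with $\phi\in\Phi$ and $B\in\Sigma'$, agrees with a member of $\Sigma'$. By locality and induction, every member of $\Omega$ agrees on $W$ with a member of $\Sigma'$. So $W$ is good, which contradicts $\eta\notin U$.
\end{proof}

\subsection{Location of the Jumps}

Fix a contraction $\rho$ and a function $f\in\Gamma(X,\cO_X)$. Iterating the identity $f\rho(A)=\rho(f^qA)$ gives
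\begin{equation}\label{eq:compose}
\rho^m\bigl(f^n\rho^l(A)\bigr)=\rho^{m+l}(f^{nq^l}A).
\end{equation}
For $0\le i<q$, the map $\rho_i(A)\coloneqq\rho(f^iA)$ is again a contraction. If $n=\sum_{j=0}^{m-1}n_jq^j$ with $0\le n_j<q$, then \eqref{eq:compose} shows that
\begin{equation}\label{eq:digits}
\rho^m(f^nA)=\rho_{n_{m-1}}\cdots\rho_{n_1}\rho_{n_0}(A).
\end{equation}

\begin{defn}
The set of \emph{jumps of level $m$} of a submodule $M$ is
\[
J_m(M)\coloneqq\{n\in\Z\mid 0\le n<q^m,\ \rho^m(f^nM)\neq\rho^m(f^{n+1}M)\}.
\]
\end{defn}

\begin{thm}\label{thm:jumps}
Let $M$ be a submodule with $\rho(M)\subset M$.
\begin{enumerate}
\item There is an integer $l\ge0$ with $\rho^{l+1}(M)=\rho^l(M)$.
\item Given such an $l$, there is a finite set $S\subset[0,1]$ of real numbers such that, for all $m\ge0$ and $n\in J_{m+l}(M)$,
\[
\lfloor n/q^l\rfloor=q^mu-s\qquad\text{for some }u,s\in S.
\]
In particular, $\#J_m(M)$ is bounded independently of $m$.
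\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Proposition~\ref{prop:orbit} with $\Phi=\{\rho\}$.

(2) Put $M_0=\rho^l(M)$ and $T=\Z[1/p]\cap[0,1]$. Since $\rho(M_0)=M_0$, equation \eqref{eq:compose} shows that
\[
\tau(a/q^m)\coloneqq\rho^m(f^aM_0)
\]
is a well-defined, order-reversing function on $T$, and that
\begin{equation}\label{eq:selfsimilar}
\tau\Bigl(\frac{a+t}{q^m}\Bigr)=\rho^m\bigl(f^a\tau(t)\bigr)\qquad(0\le a<q^m,\ t\in T).
\end{equation}
By \eqref{eq:digits}, the modules $\tau(t)$ with $t<1$ form the orbit of $M_0$ under $\rho_0,\dots,\rho_{q-1}$. Hence $\tau$ takes finitely many values, by Proposition~\ref{prop:orbit}. Each nonempty fiber of $\tau$ is the intersection of $T$ with an interval. Let $S$ be the finite set of infima and suprema of these fibers. Then $\tau$ is constant near every point of $[0,1]\setminus S$.

Let $n\in J_{m+l}(M)$ and $a=\lfloor n/q^l\rfloor$, and write $g(t)$ for the common value of the two sides of \eqref{eq:selfsimilar}. Since $aq^l\le n<(a+1)q^l$, we have
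\[
g(0)=\rho^{m+l}(f^{aq^l}M)\supset\rho^{m+l}(f^nM)\supsetneq\rho^{m+l}(f^{n+1}M)\supset\rho^{m+l}(f^{(a+1)q^l}M)=g(1).
\]
As $T$ is dense in the connected space $[0,1]$, there is a point $s\in[0,1]$ such that $g$ is not constant on any neighborhood of $s$. The right side of \eqref{eq:selfsimilar} shows that $s\in S$, and the left side shows that $u\coloneqq(a+s)/q^m\in S$. Thus $a=q^mu-s$. It follows that $\#J_{m+l}(M)\le q^l(\#S)^2$.
\end{proof}

\begin{cor}\label{cor:rational}
Let $M$ and $l$ be as in Theorem~\ref{thm:jumps}. If $\alpha\in\Z_p$ satisfies $\alpha_m\in J_m(M)$ for all $m\ge1$, then $\alpha$ is rational and $-q^l\le\alpha\le q^l-1$.
\end{cor}

\begin{proof}
Write $\alpha=\alpha_l+q^l\beta$ with $\beta\in\Z_p$, so that $\beta_m=\lfloor\alpha_{m+l}/q^l\rfloor$. Since $S$ is finite, a single pair $(u,s)\in S^2$ satisfies $\beta_m=q^mu-s$ for infinitely many $m$. Any two of these equations show that $u$ and $s$ are rational. We may therefore read the equations in $\Q_p$, and letting $m\to\infty$ gives $\beta=-s$. Hence $\alpha=\alpha_l-q^ls$, where $0\le\alpha_l\le q^l-1$ and $0\le s\le1$.
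\end{proof}

\section{The Graph Embedding and Reduction to Finite Level}\label{sec:graph}

From now on, $X$ is Noetherian, regular and $F$-finite, and $f\in\Gamma(X,\cO_X)$.

We recall the definitions of \cite[\S4.1]{Tak26} in explicit form. The pushforward of a left $\cD_X$-module $\sM$ along the graph of $f$, regarded as a sheaf on $X$, is
\[
\gamma_+\sM=\sM[t,(f-t)^{-1}]\big/\sM[t].
\]
The ring $\cD_X\otimes_{\F_p}\sC$ acts on $\sM[t]=\sM\otimes_{\F_p}\F_p[t]$ factor by factor, where $\varphi\in\sC$ multiplies $t^i$ by $\varphi(-i-1)$. If $P\in\cD_X^{(em)}$ and $\varphi$ is constant on the cosets of $q^m\Z_p$, then $P\otimes\varphi$ commutes with $(f-t)^{q^m}=f^{q^m}-t^{q^m}$, and it acts on $\gamma_+\sM$ by
\begin{equation}\label{eq:action}
(P\otimes\varphi)\cdot\frac{x\,t^i}{(f-t)^{q^m}}=\varphi(-i-1)\,\frac{P(x)\,t^i}{(f-t)^{q^m}}\qquad(x\in\sM).
\end{equation}

\begin{defn}\label{defn:BSR}
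Put $\delta=(f-t)^{-1}$. For an $\cO_X$-submodule $M\subset\sM$, let
\[
N_f(M)\coloneqq(\cD_X\otimes_{\F_p}\sC)\cdot M\delta\subset\gamma_+\sM.
\]
For $\alpha\in\Z_p$, let $N_f(M)_\alpha$ be its base change along the evaluation map $\sC\to\F_p$ at $\alpha$; this map is the localization of $\sC$ at its kernel. The set of \emph{Bernstein--Sato roots} is
\[
\BSR(M,f)\coloneqq\{\alpha\in\Z_p\mid N_f(fM)_\alpha\subsetneq N_f(M)_\alpha\}.
\]
\end{defn}

The next lemma is all we need to know about $\gamma_+\sM$.

\begin{lem}\label{lem:truncate}
If $\alpha\in\BSR(M,f)$, then $\alpha_m\in\BSR^{(em)}(M,f)$ for every $m\ge1$.
\end{lem}

\begin{proof}
Put $Q=q^m$ and $n=\alpha_m$, and let $\epsilon\in\sC$ be the indicator function of $\alpha+Q\Z_p$. For $x\in\sM$, we have
\[
x\delta=\sum_{i=0}^{Q-1}\frac{f^ix\,t^{Q-1-i}}{(f-t)^Q}.
\]
By \eqref{eq:action}, $\epsilon$ fixes the term with $i=n$ and kills the others. Hence, for any $\cO_X$-submodule $A\subset\sM$,
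\[
(\cD_X^{(em)}\otimes\epsilon)\cdot A\delta=\bigl(\cD_X^{(em)}f^nA\bigr)\,\frac{t^{Q-1-n}}{(f-t)^Q}.
\]
The left side generates $\epsilon N_f(A)$ over $\cD_X\otimes\sC$. If $n\notin\BSR^{(em)}(M,f)$, the right side is the same for $A=M$ and $A=fM$, so $\epsilon N_f(M)=\epsilon N_f(fM)$. Since $\epsilon(\alpha)=1$, this gives $\alpha\notin\BSR(M,f)$.
\end{proof}

\section{Application to Unit Frobenius Modules}\label{sec:unit}

\subsection{The Contraction of a Unit Module}

A \emph{unit $F^e$-module} is a quasi-coherent $\cO_X$-module $\sM$ with an additive endomorphism $\sigma$ such that $\sigma(ax)=a^q\sigma(x)$ and the induced map $F_q^\ast\sM\to\sM$ is an isomorphism. It is a $\cD_X$-module by the rule
\[
P\bigl(a\,\sigma^m(x)\bigr)=P(a)\,\sigma^m(x)\qquad(P\in\cD_X^{(em)},\ a\in\cO_X,\ x\in\sM).
\]
For a submodule $A$, let $A^{[q^m]}$ be the $\cO_X$-submodule generated by $\sigma^m(A)$, that is, the image of $F_q^{m\ast}A$. The module $\sM$ is \emph{lfgu} if, locally on $X$, we have $\sM=\sum_{m\ge0}G^{[q^m]}$ for a coherent submodule $G$. A \emph{root} of $\sM$ is a coherent submodule $M$ with $M\subset M^{[q]}$ and $\sM=\bigcup_mM^{[q^m]}$. The \emph{minimal root} is the root contained in all others.

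Kunz's theorem \cite{Kun69} states that the Frobenius of a regular ring of characteristic $p$ is flat. Since $X$ is $F$-finite, it is therefore covered by affine open sets $\Spec R$ such that $R$ has a finite basis $(b_j)$ over $R^q$. We call these \emph{charts}. On a chart, the unit condition says that each local section of $\sM$ can be written uniquely as
\[
x=\sum_jb_j\,\sigma(\kappa_j(x))\qquad\text{with }\kappa_j(x)\in\sM.
\]
By uniqueness, the maps $\kappa_j$ are additive and satisfy $\kappa_j(a^qx)=a\kappa_j(x)$.

\begin{lem}\label{lem:rho}
Let $A$ be a coherent submodule of a unit $F^e$-module $\sM$.
\begin{enumerate}
\item There is a smallest coherent submodule $\rho(A)$ with $A\subset\rho(A)^{[q]}$. If $A$ is generated on a chart by a set $E$, then $\rho(A)$ is generated there by $\bigcup_j\kappa_j(E)$.
\item The map $\rho$ is a contraction of $\sM$.
\item We have $\cD_X^{(em)}A=\rho^m(A)^{[q^m]}$ for all $m\ge1$.
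\end{enumerate}
\end{lem}

\begin{proof}
(1) On a chart, $B^{[q]}=\sum_jb_j\sigma(B)$ consists of the sections $x$ such that all $\kappa_j(x)$ lie in $B$. So $A\subset B^{[q]}$ if and only if $B$ contains $\bigcup_j\kappa_j(E)$. This proves the assertion on a chart, coherence following because $E$ may be taken finite. The same description holds on every open subset of the chart, so the resulting submodules glue.

(2) Clearly $\rho$ preserves inclusions. To see that $\rho(\cI^{[q]}A)=\cI\rho(A)$, apply (1) to the generators $a^qx$ with $a\in\cI$ and $x\in A$.

(3) On a chart, an operator $P\in\cD_X^{(e)}$ acts by $P(x)=\sum_jP(b_j)\sigma(\kappa_j(x))$, and the values $P(b_j)$ can be prescribed freely. Together with (1), this gives $\cD_X^{(e)}A=\rho(A)^{[q]}$. For general $m$, apply this to the unit $F^{em}$-module $(\sM,\sigma^m)$. The operator attached to it by (1) is $\rho^m$, because iterating (1) shows that $\rho^m(A)\subset B$ if and only if $A\subset B^{[q^m]}$.
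\end{proof}

In what follows, the sets $J_m(M)$ are formed with this contraction.

\subsection{Schemes of Finite Type}

\begin{prop}\label{prop:degree}
Suppose that $X$ is covered by open subschemes, each of finite type over an $F$-finite field. If $M$ is a coherent submodule of an lfgu $F^e$-module $\sM$, then $\#J_m(M)$ is bounded independently of $m$.
\end{prop}

\begin{proof}
The set $J_m(M)$ is the union of the corresponding sets for the members of a finite open covering. So we may assume that $X=\Spec R$ is a chart, that $R$ is generated by $y_1,\dots,y_d$ over an $F$-finite field $k$, and that $\sM=\sum_{i\ge0}G^{[q^i]}$ for a finitely generated $G\supset M$. Since $\sM=\sM^{[q]}$, we have $G\subset\sum_{i=1}^rG^{[q^i]}$ for some $r\ge1$. The finitely generated module $N=\sum_{i=0}^{r-1}G^{[q^i]}$ then satisfies $M\subset N\subset N^{[q]}$. In particular, it is stable under all $\kappa_j$.

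Choose a finite generating set $E$ of $N$ that includes generators of $M$, and a basis $\Lambda$ of $k$ over $k^q$. Let $N_{\le a}$ be the $k$-span of the elements $y^\nu x$ with $x\in E$ and $|\nu|\le a$. Take $a$ so large that $N_{\le a}$ contains the finitely many elements
\[
\kappa_j(f^i\lambda y^\mu x)\qquad\bigl(0\le i<q,\ \lambda\in\Lambda,\ \mu\in\{0,\dots,q-1\}^d,\ x\in E,\ \text{all }j\bigr),
\]
and put $V=N_{\le2a}$. Every element of $V$ is a sum of terms $(cy^\nu)^q\lambda y^\mu x$, with $\lambda,\mu,x$ as above, $c\in k$ and $|\nu|\le2a/q\le a$. For $0\le i<q$, we have
\[
\kappa_j\bigl(f^i(cy^\nu)^q\lambda y^\mu x\bigr)=cy^\nu\kappa_j(f^i\lambda y^\mu x)\in V.
\]
Thus $\kappa_j(f^iV)\subset V$. By Lemma~\ref{lem:rho}(1), if $A$ is generated by a subset of $V$, then so is $\rho_i(A)=\rho(f^iA)$. By \eqref{eq:digits}, each $\rho^m(f^nM)$ with $0\le n<q^m$ is therefore generated by its intersection with $V$. For fixed $m$, these intersections form a descending chain of subspaces of $V$. Counting $n=q^m-1$ separately, we obtain $\#J_m(M)\le\dim_kV+1$.
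\end{proof}

\subsection{Finiteness and Rationality}

\begin{thm}\label{thm:main}
Let $M$ be a coherent submodule of an lfgu $F^e$-module $\sM$ on $X$.
\begin{enumerate}
\item If \eqref{B} holds, then $\BSR(M,f)$ is finite.
\item If $M$ is a root of $\sM$, then \eqref{B} holds and $\BSR(M,f)\subset\Z_{(p)}$. If $M$ is the minimal root, then $\BSR(M,f)\subset\Z_{(p)}\cap[-1,0]$.
\item If $X$ is covered by open subschemes, each of finite type over an $F$-finite field, then \eqref{B} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:rho}(3) gives
\begin{equation}\label{eq:compare}
\BSR^{(em)}(M,f)\cap[0,q^m)\subset J_m(M).
\end{equation}

(1) Finitely many distinct $p$-adic integers remain distinct modulo $q^m$ for large $m$. By Lemma~\ref{lem:truncate}, $\#\BSR(M,f)$ is therefore at most the supremum in \eqref{B}.

(2) A root satisfies $M\subset M^{[q]}$, that is, $\rho(M)\subset M$. So \eqref{B} follows from \eqref{eq:compare} and Theorem~\ref{thm:jumps}. For any $l$ with $\rho^{l+1}(M)=\rho^l(M)$, Lemma~\ref{lem:truncate}, \eqref{eq:compare} and Corollary~\ref{cor:rational} give
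\[
\BSR(M,f)\subset\Z_{(p)}\cap[-q^l,q^l-1].
\]
The inclusions $\rho(M)\subset M\subset\rho(M)^{[q]}$ show that $\rho(M)$ is also a root. If $M$ is minimal, then $\rho(M)=M$ and we may take $l=0$.

(3) Combine \eqref{eq:compare} with Proposition~\ref{prop:degree}.
\end{proof}

\begin{thebibliography}{JNBQG23}

\bibitem[AMBL05]{AMBL05}
J.~\`Alvarez Montaner, M.~Blickle and G.~Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. \textbf{12} (2005), 459--473.

\bibitem[And00]{And00}
G.~W.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[BB11]{BB11}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem[Bit18]{Bit18}
T.~Bitoun, \emph{On a theory of the $b$-function in positive characteristic}, Selecta Math. (N.S.) \textbf{24} (2018), 3501--3528.

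\bibitem[Bli13]{Bli13}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BMS08]{BMS08}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[BMS09]{BMS09}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.

\bibitem[BS16]{BS16}
M.~Blickle and A.~St\"abler, \emph{Bernstein--Sato polynomials and test modules in positive characteristic}, Nagoya Math. J. \textbf{222} (2016), 74--99.

\bibitem[BSTZ10]{BSTZ10}
M.~Blickle, K.~Schwede, S.~Takagi and W.~Zhang, \emph{Discreteness and rationality of $F$-jumping numbers on singular varieties}, Math. Ann. \textbf{347} (2010), 917--949.

\bibitem[Gab04]{Gab04}
O.~Gabber, \emph{Notes on some $t$-structures}, in: Geometric Aspects of Dwork Theory, de Gruyter, Berlin, 2004, 711--734.

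\bibitem[JNBQG23]{JNBQG}
J.~Jeffries, L.~N\'u\~nez-Betancourt and E.~Quinlan-Gallego, \emph{Bernstein--Sato theory for singular rings in positive characteristic}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2110.00129.

\bibitem[Kas76]{Kas76}
M.~Kashiwara, \emph{$B$-functions and holonomic systems. Rationality of roots of $B$-functions}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[KLZ09]{KLZ09}
M.~Katzman, G.~Lyubeznik and W.~Zhang, \emph{On the discreteness and rationality of $F$-jumping coefficients}, J. Algebra \textbf{322} (2009), 3238--3247.

\bibitem[Kun69]{Kun69}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[MT04]{MT04}
P.~Monsky and P.~Teixeira, \emph{$p$-Fractals and power series. I. Some 2 variable results}, J. Algebra \textbf{280} (2004), 505--536.

\bibitem[MTW05]{MTW05}
M.~Musta\c{t}\u{a}, S.~Takagi and K.-i.~Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, in: European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 341--364.

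\bibitem[Mus09]{Mus09}
M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials in positive characteristic}, J. Algebra \textbf{321} (2009), 128--151.

\bibitem[QG21]{QG21}
E.~Quinlan-Gallego, \emph{Bernstein--Sato theory for arbitrary ideals in positive characteristic}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1623--1660.

\bibitem[Sta12]{Sta12}
T.~J.~Stadnik, Jr., \emph{The lemma on $b$-functions in positive characteristic}, arXiv:1206.4039 (2012).

\bibitem[Tak26]{Tak26}
D.~Takeuchi, \emph{Bernstein--Sato theory for $\cD$-modules in positive characteristic}, arXiv:2604.14584 (2026).

\end{thebibliography}

\end{document}
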